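\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}

\title{On the irrationality measure of the Thue--Morse constant:
a proof by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the irrationality measure found by Badziahin and Zorin
for values of infinite products of Thue--Morse type. One application of the
pigeonhole principle replaces the construction and estimation of rational
approximations. The proof also removes their restriction on the degree of the
polynomial that defines the product.
\end{abstract}

\section{Introduction}

Let $\xi$ be a real number and let $\psi$ be a positive function tending to zero.
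One calls $\xi$ \emph{$\psi$-badly approximable}, and $\psi$ a \emph{measure of
irrationality} of $\xi$, if only finitely many $p/q\in\Q$ satisfy
\begin{equation}\label{def_psi}
\left|\xi-\frac pq\right|<\psi(q).
\end{equation}
For irrational $\xi$, the infimum of those $\mu$ for which $q^{-\mu}$ is such a
measure is the \emph{irrationality exponent} of $\xi$. It is never less than two.

These notions have been much studied for Mahler numbers, the values of functions
which satisfy a linear equation relating $f(z),f(z^d),f(z^{d^2}),\dots$ over
$\Q(z)$. The best known example is the Thue--Morse constant $\tau_{TM}$, whose
binary expansion is $0.01101001\ldots$. It is given by
$$
\tau_{TM}=\frac{2-f_{TM}(2)}4,\qquad
f_{TM}(z)=\prod_{t=0}^\infty\bigl(1-z^{-2^t}\bigr).
$$

In 2011, Bugeaud~\cite{Bu} showed that $\tau_{TM}$ has irrationality exponent two.
He used Pad\'e approximants, together with a theorem of Allouche, Peyri\`ere, Wen
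and Wen~\cite{APWW} on Hankel determinants. Bugeaud, Han, Wen and Yao~\cite{BHWY}
extended the method to many other Mahler numbers. For equations of the first order,
Badziahin~\cite{Ba} and Rajchert~\cite{Ra} developed it into an exact formula for
the exponent.

Badziahin and Zorin~\cite{BZ} went beyond the exponent. For a class of infinite
products containing $f_{TM}$, they proved that the non-zero values at integers have
the measure of irrationality $q^{-2}\exp(-K\sqrt{\log q\log\log q})$. Bugeaud and
Han~\cite{BH} later found an analogue for the partial products of $f_{TM}$. In this
paper we give a simpler proof of the result of~\cite{BZ}, which we state as
Theorem~\ref{th_main} in the next subsection.

\subsection{Badly approximable Laurent series}

For a non-zero series in $\Q((z^{-1}))$, let $\deg$ denote the largest exponent of
$z$ that occurs in it. A series $f$ which is not a rational function has an infinite
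continued fraction $[a_0,a_1,\dots]$ with $a_n\in\Q[z]$ and $\deg a_n\ge1$ for
$n\ge1$. Its convergents $p_n/q_n$ are quotients of coprime polynomials, and
\begin{equation}\label{eq_cf}
q_0=1,\quad \deg q_{n+1}=\deg q_n+\deg a_{n+1},\quad
\deg(q_nf-p_n)=-\deg q_{n+1};
\end{equation}
see, for example,~\cite{vdP}. These textbook facts are the only ones quoted in the
proof. The series $f$ is \emph{badly approximable} if there is $L\in\N$ such that
$\deg a_n\le L$ for all $n\ge1$.

\begin{theorem}\label{th_main}
Let $d\ge2$ be an integer, let $P\in\Z[z]$ satisfy $P(0)=1$, and suppose that
\begin{equation}\label{def_f}
f(z)=\prod_{t=0}^\infty P(z^{-d^t})
\end{equation}
is badly approximable. Then there is $K>0$, depending only on $d$ and $P$, with the
following property. If $b\in\Z$, $|b|\ge2$ and $f(b)\ne0$, then
\begin{equation}\label{eq_main}
\left|f(b)-\frac pq\right|>q^{-2}\exp\bigl(-K\sqrt{\log q\log\log q}\bigr)
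\end{equation}
for all $p\in\Z$ and all sufficiently large $q\in\N$. In particular, the right hand
side of~\eqref{eq_main} is a measure of irrationality of $f(b)$.
\end{theorem}

\begin{remark}
The main theorem of~\cite{BZ} is the case $\deg P<d$. In the arXiv version its
normalisation is misprinted as $P(1)=1$, while its proof uses $P(0)=1$. No other
constant term needs attention: the product~\eqref{def_f} is zero if $P(0)=0$, and
defines no series if $P(0)\notin\{0,1\}$. Nor is anything lost by leaving out finite
continued fractions. For them $f(b)$ is rational, say with denominator $w$, and every
other fraction $p/q$ is at distance at least $1/(wq)$ from it, so~\eqref{def_psi}
has finitely many solutions for the function $\psi$ in question.
\end{remark}

The only earlier proof we know is that of~\cite{BZ}. It reduces to linear partial
quotients, writes the convergents of $f(z)/z$ in terms of Hankel determinants, and
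bounds their heights by Cramer's rule and Hadamard's inequality. The convergents are
then evaluated at $B=b^{d^m}$. This gives a two-parameter family of approximations,
whose errors and denominators are estimated from both sides. Finally $p/q$ is
compared with a member of the family, in two cases according to whether they
coincide.

We construct no approximations to $f(b)$. Instead we observe that, for \emph{every}
non-zero integer polynomial $Q$ with coefficients somewhat smaller than $|B|$, the
numbers $Q(B)$ and $f(B)$ can be multiplied in base $B$, with signed digits, without
carries. Since $Qf$ is not very close to a polynomial, $Q(B)f(B)$ is then not very
close to an integer. It remains to choose $Q$, by the pigeonhole principle, so that
$Q(B)$ is a multiple of the denominator under test.

The individual ingredients are not new. Passing from $b$ to $b^{d^m}$ goes back to
Mahler, and finding small solutions of a linear congruence by the pigeonhole
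principle goes back to Thue. From~\cite{BZ} we keep the orders of magnitude of $B$
and $\deg Q$, the polynomial bound for the coefficients of $f$, and the idea, applied
there to convergents, that the first non-zero term of the remainder dominates. The
simplification comes from choosing $Q$ to fit the denominator $q$ rather than the
series $f$.

\section{Preliminary facts about the series $f(z)$}

From now on $f$ is as in Theorem~\ref{th_main}, and $L$ bounds the degrees of its
partial quotients. Put $D=\deg P$, and fix an integer $\lambda\ge0$ such that the
absolute values of the coefficients of $P$ have sum at most $2^\lambda$.

\subsection{Coefficients of the series and of its multiples}

Write $f(z)=\sum_{n\ge0}c_nz^{-n}$, where $c_n\in\Z$. For $n\ge1$, only the factors
of~\eqref{def_f} with $d^t\le n$ affect $c_n$, and there are at most $\log_2(2n)$ of
them. Hence
\begin{equation}\label{eq_c}
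|c_n|\le(2n)^\lambda\qquad(n\ge1).
\end{equation}
For $|z|>1$ the series and the product converge absolutely to the same value.

We use bad approximability only in the following standard form.

\begin{lemma}\label{lem_gap}
If $Q,R\in\Q[z]$ and $Q\ne0$, then $Qf-R$ is non-zero and
$\deg(Qf-R)\ge-\deg Q-L$.
\end{lemma}

\begin{proof}
Take the least $n$ with $\deg q_n>\deg Q$. By~\eqref{eq_cf},
$\deg q_n\le\deg Q+L$. In the identity
$$
q_n(Qf-R)=(Qp_n-Rq_n)+Q(q_nf-p_n),
$$
the first term on the right is a non-zero polynomial, because $q_n$ is coprime to
$p_n$ and does not divide $Q$. The second term has negative degree by~\eqref{eq_cf}.
So the left hand side is non-zero and has degree at least $0$.
\end{proof}

The next lemma transfers this property from series to numbers.

\begin{lemma}\label{lem_carry}
Let $k\in\N$ be large enough in terms of $\lambda$ and $L$, and let $B\in\Z$,
$|B|\ge2$. If $Q(z)=\sum_{i=0}^{k-1}x_iz^i$ is a non-zero polynomial with integer
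coefficients satisfying $|x_i|\le|B|/k^{\lambda+2}$, then
$$
\dist\bigl(Q(B)f(B),\Z\bigr)\ge|B|^{-k-L}.
$$
\end{lemma}

\begin{proof}
Write
$$
Q(z)f(z)=R(z)+\sum_{j\ge1}\alpha_jz^{-j},\qquad
R\in\Z[z],\quad \alpha_j=\sum_{i=0}^{k-1}x_ic_{i+j}\in\Z,
$$
and consider the tails $r_n=\sum_{j\ge1}\alpha_{n+j}B^{-j}$ for $0\le n<k+L$. We may
assume $k\ge L$. Then $i+n+j\le3kj$ for $i<k$ and $j\ge1$, so~\eqref{eq_c} gives
$$
|r_n|\le\sum_{j\ge1}k\cdot\frac{|B|}{k^{\lambda+2}}\cdot\frac{(6kj)^\lambda}{|B|^j}
\le\frac1k\sum_{j\ge1}\frac{(6j)^\lambda}{2^{j-1}}\le\frac12
$$
once $k$ is large in terms of $\lambda$. In particular, the distance from
$Q(B)f(B)=R(B)+r_0$ to $\Z$ equals $|r_0|$.

By Lemma~\ref{lem_gap}, there is a first non-zero coefficient $\alpha_n$, and its
index satisfies $n<k+L$. Since $\alpha_n$ is an integer,
\[
|r_0|=|B|^{-n}\,|\alpha_n+r_n|\ge\tfrac12|B|^{-n}\ge|B|^{-k-L}.\qedhere
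\]
\end{proof}

\subsection{Using the functional equation to enlarge the base}

Let $b\in\Z$ satisfy $|b|\ge2$ and $f(b)\ne0$. For $m\in\N$ put
\begin{equation}\label{def_AB}
B=b^{d^m},\qquad A=B^D\prod_{t=0}^{m-1}P(b^{-d^t}).
\end{equation}
The product here is an integer polynomial in $1/b$ of degree at most $Dd^m$, so
$A\in\Z$. Splitting off the first $m$ factors of~\eqref{def_f} gives
\begin{equation}\label{eq_func}
Af(B)=B^Df(b).
\end{equation}
As $m\to\infty$, the ratio $A/B^D$ tends to $f(b)\ne0$. Hence, for all large $m$,
\begin{equation}\label{eq_A}
1\le|A|\le|B|^{D+1}.
\end{equation}

\section{Proof of Theorem~\ref{th_main}}

Fix $b$ as above. Let $p\in\Z$, let $q$ be large, and put
$s=\sqrt{\log q\log\log q}$. Choose first $m$ in~\eqref{def_AB}, and then $k\in\N$,
so that
\begin{equation}\label{eq_choice}
e^s\le|B|<e^{ds},\qquad q\le|B|^{k-\lambda-D-3}<q|B|.
\end{equation}
Both $m$ and $k$ tend to infinity with $q$, so we may use~\eqref{eq_A} and
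Lemma~\ref{lem_carry}. Moreover $k\le\sqrt{\log q/\log\log q}+O(1)$, whence
$k\log k\le(\frac12+o(1))s$. Thus $k^k\le|B|$ for large $q$.

Consider the polynomials of degree less than $k$ with integer coefficients in
$[0,|B|/k^{\lambda+2}]$. Their number is strictly greater than
$$
\left(\frac{|B|}{k^{\lambda+2}}\right)^{k}\ge|B|^{k-\lambda-2}
\ge q|B|^{D+1}\ge q|A|.
$$
So two of them take the same value at $B$ modulo $q|A|$. Their difference $Q$
satisfies the hypotheses of Lemma~\ref{lem_carry}, and $Q(B)=vqA$ for some $v\in\Z$.
The bound on its coefficients gives $|vq|\le|Q(B)|\le|B|^k$.

By~\eqref{eq_func} we have $Q(B)f(B)=vqB^Df(b)$. Comparing this number with the
integer $vpB^D$, we obtain from Lemma~\ref{lem_carry} that
$$
|B|^{-k-L}\le\bigl|vqB^Df(b)-vpB^D\bigr|\le|B|^{k+D}\left|f(b)-\frac pq\right|.
$$
Together with~\eqref{eq_choice}, this yields
$$
\left|f(b)-\frac pq\right|\ge|B|^{-2k-L-D}
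>q^{-2}|B|^{-(2\lambda+3D+L+8)}>q^{-2}e^{-Ks},
$$
where $K=d(2\lambda+3D+L+8)$. This constant does not depend on $b$, and the theorem
is proved.\qed

\begin{remark}
For $f=f_{TM}$, it is shown in~\cite{APWW} that the matrix
$(c_{i+j})_{0\le i,j\le k}$ is invertible for every $k\ge0$. In the notation of
Lemma~\ref{lem_carry}, this matrix maps $(0,x_0,\dots,x_{k-1})$ to
$(\alpha_1,\dots,\alpha_{k+1})$. Taking $k=\deg Q+1$, we see that the conclusion of
Lemma~\ref{lem_gap} holds with $L=2$. Here $d=2$ and $\lambda=D=1$. So $f_{TM}(b)$
satisfies~\eqref{eq_main} with $K=30$ for every integer $b$ with $|b|\ge2$, and
$\tau_{TM}$ satisfies it with any $K>30$.
\end{remark}

\end{document}
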